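\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill\vrule height5pt width5pt depth0pt}
\def\one #1{1_{\{#1\}}}
\newcommand{\proof}{\noindent {\bf Proof:\ }}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Workload decomposition and queue length bounds for multiclass many-server queues under arbitrary non-idling policies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a multiclass queue with $n$ servers and exponential service times, every non-idling policy is known to keep the queue at order $\sqrt n$ in the Halfin--Whitt regime. We study this property for general service times. When the service time densities overlap, the mean queue length is at most $C\rho/(1-\rho)$, uniformly in $n$, the arrival rates and the policy, and the single-server conservation law holds in the limit $\sqrt n(1-\rho)\to0$. When their supports are compact and have no common point, a periodic priority rule can produce a queue of order $n$. The main tool is a workload decomposition which is valid under every policy.
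\end{abstract}

\section{Introduction}
A classical fact of queueing theory is that the workload of a single non-idling server does not depend on the order of service. Kleinrock's conservation law \cite{K65} is a consequence, and it bounds the mean queue length of a multiclass M/G/1 queue under all non-preemptive non-idling policies at once. With $n$ servers the invariance is lost, since the policy influences when servers run out of jobs. Nevertheless, Gamarnik and Stolyar \cite{GS} showed that for exponential service times no non-idling policy can do much harm. In the Halfin--Whitt regime \cite{HW}, where the load is $\rho=1-\beta/\sqrt n$ with $\beta>0$ fixed, the queue is of order $\sqrt n$ uniformly over all such policies.

Does this remain true for general service times? As far as we know the question has been open. Bounds of the right order are available for first come first served (FCFS) \cite{GG,LG,Hong}, but they use the fact that successive jobs entering service have i.i.d.\ service times. This fails as soon as the policy looks at the classes. The bounds that cover wide families of policies \cite{SGH,GHS} have an additive term of order at least $n$.

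We show that the answer depends on the supports of the service time distributions. Suppose that the third moments are finite and the densities are bounded away from zero on a common interval. Then under every non-preemptive non-idling policy the mean queue length is at most $C\rho/(1-\rho)$, for all $n$ and all $\rho<1$. Preemption may be allowed if the same conditions hold uniformly for the residual service times, as they do for phase-type distributions. On the other hand, with two classes whose service times are uniform on $[1,2]$ and $[3,4]$, there is a non-preemptive non-idling policy whose queue is of order $n$ for all small $\beta$.

Our approach comes from Boxma and Kella \cite{BK}. They average a martingale of the type studied in \cite{KW,KB} over time and find that, however the down periods of a storage process are chosen, its content splits into a standard component and a component observed during down periods. We regard $n$ servers as one fast server which is partly down whenever some of the $n$ are idle. All the dependence on the policy is then carried by the workload at such times. The main new step is a sample path inequality which compares this workload with that of an infinite-server queue.

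Section~\ref{sec:prelim} contains the model and the martingale identities. The bound and the conservation law are proved in Section~\ref{sec:main}. In Section~\ref{sec:counter} we show that both fail without overlap. Section~\ref{sec:appl} relates the results to earlier work on multiclass service systems.

\section{Preliminaries}\label{sec:prelim}
For a process $Y$ and a horizon $T$ we write
\[
\av{Y}=\frac1T\int_0^TEY(t)\,\rd t,\qquad \|Y\|=\av{Y^2}^{1/2}.
\]
The symbols $o(1)$, $\limsup$ and $\liminf$, applied to such averages, refer to $T\to\infty$ with the system and the policy fixed. Processes are zero at negative times, $*$ denotes convolution, and $y^+=\max(y,0)$.

Jobs of class $c\in\{1,\ldots,K\}$ arrive according to independent Poisson processes with rates $\lambda_c$. Their service times are independent with distribution $F_c$, which has density $f_c$, tail $\bar F_c$, mean $m_c$ and a finite third moment. Put $G_c(u)=\int_u^\infty\bar F_c(y)\rd y$ and
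\[
\lambda=\sum_c\lambda_c,\quad a=\sum_c\lambda_cm_c,\quad
r=\frac12\sum_c\lambda_c\int u^2F_c(\rd u),\quad r_3=\frac13\sum_c\lambda_c\int u^3F_c(\rd u).
\]
There are $n>a$ servers of unit speed, and we set
\[
\rho=a/n,\qquad \delta=n-a,\qquad \beta=\delta/\sqrt n=\sqrt n(1-\rho).
\]

The system starts empty. Job $j$ has arrival time $t_j$, class $c_j$ and service time $S_j$. While present it is served at rate $\theta_j(t)\in[0,1]$, and it leaves at the time $d_j$ when its attained service $x_j(t)$ reaches $S_j$. Let $X(t)$ be the number of jobs present, $V(t)$ their total remaining work, and
\[
Q=(X-n)^+,\qquad I=(n-X)^+.
\]
Let $\{\mathcal F_t\}$ be the filtration generated by the arrivals, their classes, the departures and an independent randomization. A {\em policy} is any choice of predictable rates with $\sum_j\theta_j(t)=\min(n,X(t-))$. Thus policies are non-idling and may use the whole history, but they do not see service times in advance. A policy is {\em non-preemptive} if each $\theta_j$ is $0$ up to a starting time $\sigma_j$ and $1$ from then until $d_j$.

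Let $F_{c,x}$ be the residual distribution with tail $\bar F_c(x+u)/\bar F_c(x)$. We use two standard facts about this model. Given $\mathcal F_t$, the remaining service times are independent with distributions $F_{c_j,x_j(t)}$. Also, job $j$ departs with intensity $\theta_jf_{c_j}(x_j)/\bar F_{c_j}(x_j)$, and a.s.\ no two arrivals or departures coincide.

Two reference systems will appear. The infinite-server queue with the same jobs contains $N_\infty(t)=\#\{j:t_j\le t<t_j+S_j\}$ of them. This is a Poisson variable whose mean increases to $a$, and $N_\infty\le X$. The mean workload of this queue increases to $r$. The second system is the M/G/1 queue with the same input and one server of speed $n$. Its stationary workload $V_1$ has the Pollaczek--Khinchin transform
\begin{equation}\label{eq:PK}
Ee^{\ri\omega V_1}=\frac{\ri\omega\delta}{\ri\omega n-\kappa(\omega)},\qquad
\kappa(\omega)=\sum_c\lambda_c\int(e^{\ri\omega u}-1)F_c(\rd u).
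\end{equation}

The following is the decomposition of \cite{BK}, with the indicator of a down period replaced by $I/n$. Forms of it for several servers are known (e.g., \cite{SGH,LG}). We include the short proof.

\begin{Theorem}\label{th:decomp}
Under any policy, $EV(T)^2=o(T)$, $\av{I}\to\delta$, and for real $\omega$
\begin{align}
\av{e^{\ri\omega V}}&=Ee^{\ri\omega V_1}\,\frac{\av{Ie^{\ri\omega V}}}{\delta}+o(1),\label{eq:transform}\\
\delta\av{V}&=r+\av{IV}+o(1).\label{eq:mean}
\end{align}
\end{Theorem}

\proof
The workload is a compound Poisson input minus $\int_0^t(n-I(s))\rd s$. Whenever $I>0$, it is at most $nS^*$, where $S^*=\max\{S_j:t_j\le T\}$. Going back to the last such time before $T$, we see that $V(T)-nS^*$ is at most the workload at $T$ of the fast single server. The latter is stochastically smaller than $V_1$, and $EV_1^2<\infty$. Since $E(S^*)^2\le(3r_3T)^{2/3}$, the first claim follows. The second follows from $EV(T)=T(\av I-\delta)$.

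In the filtration that reveals service times on arrival, the processes
\begin{gather*}
e^{\ri\omega V(t)}-1-\int_0^te^{\ri\omega V(s)}\big(\kappa(\omega)-\ri\omega n+\ri\omega I(s)\big)\rd s,\\
V(t)^2-2\int_0^t\big(r+(I(s)-\delta)V(s)\big)\rd s
\end{gather*}
are zero mean martingales, by compensation of the jumps. Take expectations at $T$ and divide by $T$. For $\omega\ne0$ we have $|\kappa(\omega)|\le a|\omega|<n|\omega|$, so we may divide by $\ri\omega n-\kappa(\omega)$ and use (\ref{eq:PK}).\qed

\medskip
We also need to know how waiting at time $s$ affects the system at a later time $t$. Define the measure
\[
\nu_s=\sum_{j\ \rm present}(1-\theta_j(s))F_{c_j,x_j(s)}.
\]
Its total mass is $Q(s)$ for almost every $s$. Let $\nu_s'$ be its density and $\bar\nu_s$ its tail, and put
\[
H(t)=\int_0^t\nu_s'(t-s)\rd s,\qquad D(t)=\int_0^t\bar\nu_s(t-s)\rd s,\qquad W(t)=\int_0^\infty\bar\nu_t(u)\rd u .
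\]
Here $W$ is the expected work of the waiting jobs. Under a non-preemptive policy $W=\sum_cm_cQ_c$, where $Q_c$ is the number of class $c$ jobs waiting. By Fubini's theorem,
\begin{equation}\label{eq:Delta}
D(t)=\int_0^t\Delta(s)\rd s,\qquad\mbox{where }\Delta=Q-H.
\end{equation}

The next lemma says that, up to noise, $H$ and $D$ are the number of jobs and the amount of work by which the system exceeds the infinite-server queue. The first identity is a multiclass version of Reed's equation \cite{Reed}, and compensated departures are used in a similar way in \cite{KR}.

\begin{Lemma}\label{lem:noise}
For $t\ge0$ define $\xi$ and $\zeta$ by
\begin{equation}\label{eq:rep}
X(t)=a+H(t)+\xi(t),\qquad E[V(t)|\mathcal F_t]=r+D(t)+\zeta(t).
\end{equation}
Under any policy, $\av\xi\to0$, $\av\zeta\to0$, $\limsup\|\xi\|^2\le a$ and $\limsup\|\zeta\|^2\le r_3$.
\end{Lemma}

\proof
Take $\psi_c=\bar F_c$ for the first identity and $\psi_c=G_c$ for the second. Fix $t$. Omitting the class index, for $t_j\le s\le t$ let
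\[
p_j(s)=\one{s<d_j}\,\frac{\psi(x_j(s)+t-s)}{\bar F(x_j(s))}.
\]
Then $p_j(t_j)=\psi(t-t_j)$, and $\sum_jp_j(t)$ is the left side of the identity in question. Before $d_j$ the function $p_j$ is absolutely continuous, with derivative
\[
(1-\theta_j)\frac{-\psi'(x_j+t-s)}{\bar F(x_j)}+p_j\theta_j\frac{f(x_j)}{\bar F(x_j)}.
\]
The first term, summed over $j$ and integrated over $s$, gives $H(t)$ or $D(t)$ respectively. The second term compensates the jump $-p_j(d_j-)$ at departure. We compensate the arrivals as well, and find that
\[
\xi(t)\ \mbox{ or }\ \zeta(t)\ =\ M_t-\sum_c\lambda_c\int_t^\infty\psi_c(u)\rd u .
\]
Here $M_t$ is the value at $s=t$ of a purely discontinuous local martingale in $s$. Its jumps are $\psi(t-t_j)$ at $t_j$ and $-\psi(S_j+t-d_j)/\bar F(S_j)$ at $d_j$. The deterministic term tends to zero.

Integrated over $t$, the contribution of job $j$ to the quadratic variation is at most
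\[
\int_0^\infty\psi(y)^2\rd y+\frac1{\bar F(S_j)^2}\int_{S_j}^\infty\psi(y)^2\rd y .
\]
This does not depend on the policy. As $\int_0^yf/\bar F^2=1/\bar F(y)-1$, its expectation is $\int\psi^2/\bar F$, taken over $\{\bar F>0\}$. For $\psi=\bar F$ this equals $ES_j$. For $\psi=G$ it is at most $\int E((S_j-y)^+)^2\rd y=ES_j^3/3$, by the Cauchy--Schwarz inequality. Now sum over the jobs arriving in $[0,T]$. We conclude that $M_t$ is square integrable with mean zero for almost every $t$, and that $\av{M^2}$ is at most $a$ or $r_3$ respectively.\qed

\section{Decomposition results for many-server queues}\label{sec:main}
Let $\mathcal R$ be a set of distributions which contains $F_1,\ldots,F_K$ and the residual distribution of every job that is present and not served at full rate. For non-preemptive policies we may take $\mathcal R=\{F_1,\ldots,F_K\}$. The set of all $F_{c,x}$ serves for every policy. In this section we assume the following.

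\medskip\noindent
{\bf Overlap condition.} There are $0<u_1<u_2$, $g>0$ and a nonincreasing function $\bar F_*\le1$ with $\int_0^\infty u^2\bar F_*(u)\rd u<\infty$, such that every member of $\mathcal R$ has density at least $g$ on $[u_1,u_2]$ and tail at most $\bar F_*$.

\medskip
Constants $C,C_0,C_1$ depend only on $u_1,u_2,g$ and $\bar F_*$, and $C$ may change from line to line. In particular they do not depend on $n$, $K$, the arrival rates or the policy. Put
\[
m_0=g(u_2-u_1)u_1,\qquad G_*(u)=\int_u^\infty\bar F_*(y)\rd y .
\]
Every member of $\mathcal R$ has tail at least $m_0/u_1$ on $[0,u_1]$, and so has mean at least $m_0$. Hence $Q\le W/m_0$ at almost all times, and $r+r_3\le Ca$.

\begin{Remark}\rm
For non-preemptive policies the condition holds if the densities $f_c$ are continuous and positive at one common point. This covers any finite collection of gamma, Weibull or lognormal distributions. For all policies, including preemptive ones and processor sharing, it holds if the hazard rates lie between two positive constants. It also holds for all policies if the $F_c$ are of phase type. Indeed, each $F_{c,x}$ is then a mixture of finitely many fixed distributions, all with exponential tails and with continuous positive densities on $(0,\infty)$.
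\end{Remark}

We begin with the sample path inequality. It shows that the excess work $D$ can be large only if the excess number of jobs $H$ is large or $D$ has been changing quickly.

\begin{Lemma}\label{lem:path}
There are a constant $C_0$ and an integrable function $k\ge0$ on $[0,\infty)$, depending only on $u_1,u_2,g$ and $\bar F_*$, such that
\begin{equation}\label{eq:path}
D(t)\le C_0H(t)+(k*|\Delta|)(t),\qquad t\ge0.
\end{equation}
\end{Lemma}

\proof
We first bound $D$ by the queue over a finite window. The lower bound on the tails gives
\[
\int_0^{u_1}Q(s-u)\rd u\le \frac{u_1}{m_0}D(s)\qquad\mbox{for all }s.
\]
Choose $L\ge u_1$ with $G_*(L-u_1)\le m_0/2$. For $u\ge L$ we have $\bar F_*(u)\le u_1^{-1}\int_{u-u_1}^u\bar F_*(v)\rd v$, and therefore
\begin{align*}
\int_L^\infty Q(s-u)\bar F_*(u)\rd u
&\le\frac1{u_1}\int_{L-u_1}^\infty\bar F_*(v)\int_v^{v+u_1}Q(s-u)\rd u\,\rd v\\
&\le\frac1{m_0}\int_{L-u_1}^\infty\bar F_*(v)D(s-v)\rd v\\
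&\le\frac12D(s)+\frac1{m_0}(G_**|\Delta|)(s).
\end{align*}
The last step uses $D(s-v)\le D(s)+\int_0^v|\Delta(s-u)|\rd u$, which follows from (\ref{eq:Delta}). Since $D\le\bar F_**Q$, we obtain
\begin{equation}\label{eq:window}
D(s)\le2\int_0^LQ(s-u)\rd u+\frac2{m_0}(G_**|\Delta|)(s).
\end{equation}

Next let $\gamma=g1_{[u_1,u_2]}$. The overlap condition gives $H\ge\gamma*Q$. Using $Q\ge H-|\Delta|$ repeatedly, we get for each $\ell\ge1$
\[
H\ge\gamma^{*\ell}*Q-\sum_{i=1}^{\ell-1}\gamma^{*i}*|\Delta| .
\]
For $\ell\ge2$ the function $\gamma^{*\ell}$ is continuous and positive on $(\ell u_1,\ell u_2)$. Fix $\ell\ge2$ so large that this interval contains some $[b,b+L]$, and let $g'>0$ be the minimum of $\gamma^{*\ell}$ on $[b,b+L]$. Then
\begin{equation}\label{eq:spread}
g'\int_0^LQ(t-b-u)\rd u\le H(t)+\sum_{i=1}^{\ell-1}(\gamma^{*i}*|\Delta|)(t).
\end{equation}
Combine (\ref{eq:window}) at $s=t-b$ with (\ref{eq:spread}) and with $D(t)\le D(t-b)+\int_0^b|\Delta(t-u)|\rd u$. This gives (\ref{eq:path}) with $C_0=2/g'$ and
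\[
k(u)=\frac2{g'}\sum_{i=1}^{\ell-1}\gamma^{*i}(u)+\frac2{m_0}G_*(u-b)\one{u\ge b}+\one{u\le b},
\]
which is integrable.\qed

\medskip
Our main result is the following.

\begin{Theorem}\label{th:bound}
Under the overlap condition, for every $n$, every $\rho<1$ and every policy,
\begin{equation}\label{eq:bound}
\limsup_{T\to\infty}\frac1T\int_0^TEQ(t)\,\rd t\le\frac{C\rho}{1-\rho}.
\end{equation}
\end{Theorem}

\proof
We first express $\av W$ through the workload at times when servers are idle. Since $m_0EQ(s)\le EW(s)\le EV(s)=o(s)$ for almost all $s$, and $G_*$ is integrable,
\[
0\le\av W-\av D\le\frac1T\int_0^TEQ(s)\,G_*(T-s)\rd s\to0 .
\]
Lemma~\ref{lem:noise} then gives $\av V=r+\av W+o(1)$. Substituting this in (\ref{eq:mean}), and using $\av I\to\delta$ and the fact that $I(t)$ is $\mathcal F_t$-measurable, we find
\begin{equation}\label{eq:key}
\delta\av W=r+\av{I(V-r)}+o(1)=r+\av{ID}+\av{I\zeta}+o(1).
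\end{equation}

Next we estimate $\Delta$. By (\ref{eq:rep}), $Q-I=H+\xi-\delta$. Therefore
\begin{equation}\label{eq:balance}
\Delta=I+\xi-\delta,\qquad I\le\delta+|\xi|,\qquad \Delta=-H\ \mbox{ on }\{I>0\}.
\end{equation}
Note also that $\av\Delta=ED(T)/T\ge0$. If $\Delta>0$ then $I=0$, so $\Delta^+\le(\xi-\delta)^+\le\xi^2/(4\delta)$. Moreover $\Delta I\le0$, so $\Delta^2\le\Delta\xi-\delta\Delta$. Averaging these two inequalities yields
\begin{equation}\label{eq:Dbounds}
\av{|\Delta|}\le2\av{\Delta^+}\le\frac{\|\xi\|^2}{2\delta},\qquad\|\Delta\|\le\|\xi\| .
\end{equation}

Let $\Psi=C_0|\Delta|+k*|\Delta|$ and $C_1=C_0+\int k$. By Lemma~\ref{lem:path} and the last part of (\ref{eq:balance}),
\begin{equation}\label{eq:Psi}
D\le\Psi\ \mbox{ on }\{I>0\},\qquad \av\Psi\le C_1\av{|\Delta|},\qquad\|\Psi\|\le C_1\|\Delta\| .
\end{equation}
The two norm bounds are Minkowski's inequality. It follows from (\ref{eq:balance})--(\ref{eq:Psi}) that
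\begin{align*}
\av{ID}&\le\delta\av\Psi+\|\xi\|\,\|\Psi\|\le\tfrac32C_1\|\xi\|^2,\\
\av{I\zeta}&=\delta\av\zeta+\av{(\Delta-\xi)\zeta}\le2\|\xi\|\,\|\zeta\|+o(1).
\end{align*}
By (\ref{eq:key}) and Lemma~\ref{lem:noise},
\[
\delta\limsup\av W\le r+\tfrac32C_1a+2\sqrt{ar_3}\le Ca .
\]
Finally, $Q\le W/m_0$ and $a/\delta=\rho/(1-\rho)$.\qed

\medskip
No steady state is assumed in (\ref{eq:bound}). If the time-averaged distributions of $Q$ converge, then by Fatou's lemma the mean of the limit obeys the same bound. Since $|X-n|=Q+I$, we obtain the answer to the question in the introduction.

\begin{Corollary}\label{cor:HW}
Under the overlap condition, every policy satisfies
\[
\limsup\av{|X-n|}\le(\beta+C/\beta)\sqrt n .
\]
In particular, for fixed $\beta$, the steady state distributions of $(X-n)/\sqrt n$ that arise as limits of time averages form a tight family, over all $n$ and all policies.
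\end{Corollary}

When $\beta$ is small we can say more. The second factor in (\ref{eq:transform}) is then nearly the transform of the constant $r$, on the scale of the first factor.

\begin{Theorem}\label{th:conserve}
Under the overlap condition, if $\beta\le1$ then for every $n$ and every policy
\begin{equation}\label{eq:conserve}
\limsup\left|(1-\rho)\av W-\frac rn\right|\le C\beta^{1/3},
\end{equation}
and for all real $\omega$
\begin{equation}\label{eq:law}
\limsup\left|\av{e^{\ri\omega(1-\rho)(V-r)}}-Ee^{\ri\omega(1-\rho)V_1}\right|\le C|\omega|\beta^{1/3}.
\end{equation}
\end{Theorem}

\proof
Write $\hat V(t)=E[V(t)|\mathcal F_t]$. When $I>0$, all jobs present are served at full rate. By the conditional independence of the remaining service times,
\[
\av{\one{I>0}(V-\hat V)^2}\le\Big\langle\sum_{j\ \rm present}\theta_j(S_j-x_j)^2\Big\rangle\le\frac1TE\sum_{t_j\le T}\frac{S_j^3}3=r_3 .
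\]
On $\{I>0\}$ we have $|V-r|\le\Psi+|\zeta|+|V-\hat V|$. Hence, by (\ref{eq:Dbounds}), (\ref{eq:Psi}) and Lemma~\ref{lem:noise},
\[
\av{I|V-r|}\le C\sqrt n\,\|I\|+o(1).
\]
As $I\le(n-N_\infty)^+$ and $\delta\le\sqrt n$, we have $\limsup\av{I^4}\le8(\delta^4+3a^2+a)\le40n^2$. H\"older's inequality $\av{I^2}\le\av I^{2/3}\av{I^4}^{1/3}$ then gives $\limsup\|I\|\le2\sqrt n\beta^{1/3}$. Thus
\begin{equation}\label{eq:down}
\limsup\av{I|V-r|}\le Cn\beta^{1/3}.
\end{equation}
Dividing (\ref{eq:key}) by $n$ proves (\ref{eq:conserve}). For (\ref{eq:law}), apply (\ref{eq:transform}) at $\omega'=\omega\delta/n$, multiply by $e^{-\ri\omega'r}$, and use (\ref{eq:down}) in
\[
\left|\frac{\av{Ie^{\ri\omega'(V-r)}}}\delta-1\right|\le\frac{|\omega|}n\av{I|V-r|}+o(1).
\]
\qed

\medskip
To interpret the theorem, let $S$ be the service time of a typical job, so that $r/n=\rho ES^2/(2ES)$. For non-preemptive policies (\ref{eq:conserve}) says that
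\begin{equation}\label{eq:kleinrock}
\sum_cm_c\av{Q_c}=\frac1{1-\rho}\left(\frac{\rho ES^2}{2ES}+O(\beta^{1/3})\right)
\end{equation}
for large $T$. To leading order this is Kleinrock's law. Similarly, (\ref{eq:law}) says that the workload is approximately the mean workload of the infinite-server queue plus the workload of one fast server. If the distribution of $S$ is fixed and $\beta\to0$, then $(1-\rho)(V-r)$ is asymptotically exponential with mean $ES^2/(2ES)$, whatever the policy and however $n$ varies.

\begin{Remark}\rm
The order in Theorem~\ref{th:bound} and the range $\beta\to0$ in Theorem~\ref{th:conserve} cannot be improved. In the M/M/$n$ queue, $(1-\rho)EQ$ is $\rho$ times the probability of delay. For fixed $\beta>0$ that probability converges to a number strictly between $0$ and $1$ \cite{HW}. We do not claim that the exponent $1/3$ is optimal.
\end{Remark}

\section{Can the overlap condition be dropped?}\label{sec:counter}
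A job that is waiting at time $v$ is, at time $v+S_j$, still in the system although it has left the infinite-server queue. By choosing which class waits, a policy therefore chooses when the extra jobs will be present. If the supports have no common point, it can keep them away from a periodic set of times. On that set the servers idle as much as if nobody had ever waited, and for small $\beta$ this is more idleness than the system can afford.

\begin{Theorem}\label{th:counter}
Fix positive class proportions $\lambda_c/\lambda$. Suppose that the densities $f_c$ are of bounded variation and have compact supports $\Sigma_c$ with $\bigcap_c\Sigma_c=\emptyset$. Then there are $q>0$, $\beta_0>0$, $n_0$ and a non-preemptive priority rule, whose ranking of the classes is a periodic function of time, such that
\[
\liminf_{T\to\infty}\frac1T\int_0^TEQ(t)\,\rd t\ge qn\qquad\mbox{whenever }n\ge n_0\mbox{ and }0<\beta\le\beta_0 .
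\]
\end{Theorem}

\proof
Let all $\Sigma_c$ lie in $[0,b]$ and put $\tau=2b+4$. By compactness there is $\eta\in(0,1)$ such that the closed $\eta$-neighbourhoods of the $\Sigma_c$ have no common point. Let $\pi=\min_c\lambda_c/\lambda$, and let $\Gamma$ be the sum of the total variations of the $f_c$ on $\mathbb R$. Fix $\varepsilon\in(0,\pi\eta/4)$ so small that
\begin{equation}\label{eq:eps}
(1-\varepsilon)(1-\varepsilon\tau\Gamma)-(1+\varepsilon)(1-\pi)\ge\pi/2 .
\end{equation}
Put $z=n^{1/3}$. We take $\beta\le1$ and $n$ large, so that $\lambda$ is of order $n$.

\medskip\noindent{\em The policy.}
Call class $c$ {\em protected} at time $v$ if $k\tau-v$ is within distance $\eta$ of $\Sigma_c$ for some integer $k$. For each $v$ at most one $k$ is relevant, so some class is always unprotected. Rank the protected classes above the others. Among them, rank higher those that have been continuously protected for longer. Break ties by index. A free server takes the oldest waiting job of the highest ranked class that has one.

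\medskip\noindent{\em A typical event.}
Let $A_c$, $B_c=A_c-Q_c$ and $Z$ count class $c$ arrivals, class $c$ service starts and all departures, respectively. Put
\[
\Lambda(x,y)=\sum_j\int_x^yf_{c_j}(v-\sigma_j)\rd v=\int_x^y\sum_c\int f_c(v-s)\rd B_c(s)\,\rd v .
\]
For $k\ge1$ the intervals $J_k=[k\tau-2b-2,k\tau+1]$ are disjoint. Divide $J_k$ into $n$ equal parts. Let $\mathcal E_k$ be the event that, for all grid points $x<y$ and all $c$,
\begin{align}
|A_c(x,y]-\lambda_c(y-x)|&\le\varepsilon\lambda_c(y-x)+z,\label{eq:a}\\
Z(x,y]&\ge(1-\varepsilon)\Lambda(x,y)-z,\label{eq:b}
\end{align}
and that
\begin{equation}\label{eq:c}
\int_{J_k}Q(s)\rd s\le\varepsilon^2\lambda/16 .
\end{equation}

By Chernoff's bound, each inequality (\ref{eq:a}) fails with probability at most $2(1+\varepsilon)^{-z}$. For (\ref{eq:b}), list the jobs in the order in which they start. Given its class, the service time of each is independent of its starting time and of the starting and service times of the earlier ones. Conditioning successively gives
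\[
E\exp\big(-\varepsilon Z(x,y]+(1-e^{-\varepsilon})\Lambda(x,y)\big)\le1 .
\]
As $1-e^{-\varepsilon}\ge\varepsilon(1-\varepsilon)$, each inequality (\ref{eq:b}) fails with probability at most $e^{-\varepsilon z}$. There are $O(n^2)$ pairs $x,y$. So for large $n$, uniformly in $k$, (\ref{eq:a}) and (\ref{eq:b}) hold for all pairs with probability at least $0.99$.

Suppose that $\mathcal E_k$ occurs. Rounding endpoints to the grid shows that (\ref{eq:a}) holds, with $2z$ in place of $z$, for all subintervals of $J_k$. Let $J_k'=[k\tau-2b-1,k\tau+1]$. For $v\in J_k'$ and $v'\in[v-\varepsilon/4,v]$, the queue can have grown only through arrivals, so $Q(v)\le Q(v')+\varepsilon\lambda/2+2Kz$. Averaging over $v'$ and using (\ref{eq:c}) gives
\begin{equation}\label{eq:Qsmall}
Q\le\varepsilon\lambda\quad\mbox{on }J_k' .
\end{equation}
Consequently $B_c(s)-\lambda_cs$ oscillates by at most $\varepsilon\tau\lambda$ on $J_k'$. Integration by parts yields
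\[
\sum_c\int f_c(v-s)\rd B_c(s)\ge(1-\varepsilon\tau\Gamma)\lambda
\]
for almost all $v\in[k\tau-b-1,k\tau+1]$. Combine this with (\ref{eq:eps})--(\ref{eq:b}), again rounding endpoints. For all $x<v$ in the last interval and every proper subset $\mathcal S$ of the classes, we obtain
\begin{equation}\label{eq:drift}
Z(x,v]-\sum_{c\in\mathcal S}A_c[x,v]\ge\frac\pi2\lambda(v-x)-(2K+2)z .
\end{equation}

\medskip\noindent{\em Protected jobs hardly wait.}
Let $w=(4K+5)z/(\pi\lambda)$, which is smaller than $\eta$ for large $n$. Suppose that $\mathcal E_k$ occurs, that $v\in[k\tau-b,k\tau+1]$, and that class $c$ is protected throughout $[v-\eta,v]$. We claim that every class $c$ job waiting at $v$ arrived after $v-w$.

For $y\in[v-\eta,v]$, let $\mathcal S(y)$ be the set of classes ranked at or above $c$ at time $y$. It is a proper subset. It can only shrink as $y$ increases, because a newly protected class is ranked below $c$. Call $y$ {\em clear} if no job with class in $\mathcal S(y)$ is waiting at $y$. A departure at a time $y$ that is not clear is followed at once by the start of a job with class in $\mathcal S(y)$.

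If no time in $[v-\eta,v]$ is clear, take $x=v-\eta$ and $\mathcal S=\mathcal S(x)$. The left side of (\ref{eq:drift}) is then at most $Q(x)\le\varepsilon\lambda<\pi\eta\lambda/4$, which is impossible for large $n$. So let $x$ be the supremum of the clear times. Choose a clear $y\le x$ with no arrival in $(y,x)$, and take $\mathcal S=\mathcal S(y)$. Every job started in $(x,v]$ has its class in $\mathcal S$ and arrived in $[x,v]$. Thus the left side of (\ref{eq:drift}) is at most $0$, and $v-x<w$. There is therefore a clear time in $(v-w,v]$, which proves the claim.

\medskip\noindent{\em Too much idleness.}
Let $t\in[k\tau,k\tau+\eta]$. We have
\[
X(t)-N_\infty(t)=\#\{j:\ t_j\le t-S_j<\sigma_j\}.
\]
A job counted here is waiting at $v=t-S_j$. Since $S_j\in\Sigma_{c_j}$, its class is protected throughout $[v-\eta,v]$. On $\mathcal E_k$ the claim therefore gives $t_j+S_j\in(t-w,t]$. The expected number of jobs with this property is at most $\lambda w=O(n^{1/3})$. Hence
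\[
EI(t)\ge E\big[(n-N_\infty(t))^+1_{\mathcal E_k}\big]-\lambda w .
\]
As $t\ge b$, the variable $N_\infty(t)$ is Poisson with mean $a$. By the central limit theorem, $P(N_\infty(t)\le a-\sqrt a)\ge0.15$ for large $n$. It follows that
\begin{equation}\label{eq:idle}
P(\mathcal E_k)\ge0.95\quad\Longrightarrow\quad EI(t)\ge0.1\sqrt a-\lambda w\ge\sqrt n/20 .
\end{equation}

Now choose $q>0$ such that $48qn\tau\le0.04\,\varepsilon^2\lambda$ for all large $n$, and suppose that $\av Q\le qn$ for arbitrarily large $T$. For such $T$, at least half of the $\lfloor(T-1)/\tau\rfloor$ intervals $J_k\subset[0,T]$ satisfy $E\int_{J_k}Q\le3qn\tau$. For these, Markov's inequality shows that (\ref{eq:c}) fails with probability at most $0.04$, so (\ref{eq:idle}) applies. Since $\av I\to\beta\sqrt n$ by Theorem~\ref{th:decomp}, we get $\beta\ge\eta/(40\tau)$. The theorem follows with $\beta_0=\eta/(50\tau)$.\qed

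\medskip
For fixed $\beta$, order $n$ is the worst possible behaviour. Indeed $V\le nb$ on $\{I>0\}$, so (\ref{eq:mean}) gives $\limsup\av V\le r/\delta+nb$. In terms of the decomposition, the policy of Theorem~\ref{th:counter} makes the component observed at idle times exceed $r$ by an amount of order $n$. Together with Corollary~\ref{cor:HW}, this gives an almost complete classification for bounded service times.

\begin{Corollary}
Let the class proportions be fixed and positive, and let the $f_c$ be continuous, of bounded variation and compactly supported. Consider the supremum of $\limsup\av Q$ over non-preemptive policies, as $n\to\infty$ with $\beta$ fixed. If $\bigcap_c\Sigma_c$ has an interior point, it is $O(\sqrt n)$ for every $\beta>0$. If $\bigcap_c\Sigma_c$ is empty, it is of exact order $n$ for every sufficiently small $\beta>0$.
\end{Corollary}

For the first case, note that each set $\{f_c>0\}$ is open and dense in any open interval contained in $\Sigma_c$, so these sets have a common point. The case in which the supports meet in a nonempty nowhere dense set is not decided here.

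\section{Applications to multiclass service systems}\label{sec:appl}
In a large service system, such as a call center, jobs of several types share a pool of servers. The pool is usually sized by the square root rule $n\approx a+\beta\sqrt a$, and the order of service is chosen afterwards, for instance by priorities, deadlines or target queue ratios. This separation is justified only if the scheduling rule cannot change the order of magnitude of the queue.

For exponential service times the justification is given in \cite{GS}, which also allows abandonment and bounds exponential moments of $Q/\sqrt n$. Uniform exponential ergodicity for the Markovian model is established in \cite{AHP}. Related bounds for jobs that occupy several servers, again with exponential service times, appear in \cite{HoW}. Theorem~\ref{th:bound} gives the bound on the mean for general service times, and it holds for all $n$ and $\rho$ rather than in one asymptotic regime. Theorem~\ref{th:counter} shows that the unrestricted extension of \cite{GS} to general service times is false, even for bounded service times with smooth densities. We have not treated abandonment, exponential moments or non-Poisson arrivals.

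For general service times under FCFS, tightness in the Halfin--Whitt regime was proved in \cite{GG}. The first bound of order $1/(1-\rho)$ that is uniform in $n$ is due to Li and Goldberg \cite{LG}, and Hong \cite{Hong} obtained small constants for light tails. These papers allow renewal arrivals. They compare the queue with a system in which each server generates an independent renewal process. Li and Goldberg also point out the role of the covariance between the number and the work in service, which is the term that we estimate in (\ref{eq:key}). For FCFS our theorem is weaker than theirs. Its contribution is that it needs no renewal structure at the servers, and so applies, for example, to static priorities with class-dependent service time distributions. The example of Section~\ref{sec:counter} has a queue of order $\sqrt n$ under FCFS by \cite{GG,LG}, so its behaviour is caused by the scheduling rule alone.

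Conservation laws for several servers are exact when all classes have the same service time distribution \cite{FG}. Approximate laws for unequal exponential distributions are given in \cite{GN}. Work decomposition bounds for general distributions are given in \cite{SGH,GHS}. These results bound the work present at idle times by that of up to $n-1$ jobs. The resulting error is of order at least $n$, and is negligible compared with $1/(1-\rho)$ only if $n(1-\rho)\to0$. Theorem~\ref{th:counter} shows that an error of order $n$ cannot be avoided in general. Under the overlap condition, (\ref{eq:kleinrock}) extends the law to the whole range $\sqrt n(1-\rho)\to0$, which includes the nondegenerate slowdown regime of \cite{Atar}.

One consequence is a benchmark for scheduling. With holding cost rates $h_c$, every non-preemptive policy has long run cost at least $\min_c(h_c/m_c)$ times the right side of (\ref{eq:kleinrock}). It would be interesting to know whether the $c\mu$ rule attains this bound throughout the same range. To prove it, one would have to show that the queues of the high priority classes are negligible.

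\end{document}
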